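\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A short construction of operator models\\ for meromorphic functions of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we give a short proof of Emmel's theorem that every meromorphic function of bounded type has a minimal realization on a Krein space whose resolvent set is the full domain of analyticity. We let the Nevanlinna kernel act as a Hilbert--Schmidt operator $G$ on a Bergman space whose weight is adapted to the function. The range of $|G|^{1/2}$ is then the required Krein space. The argument uses no Hardy space theory, and it shows that the hypothesis of bounded type can be dropped: every symmetric analytic function has a minimal realization on its whole domain.
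\end{abstract}

\section{Introduction}
A meromorphic function on the upper half-plane $\C^+$ is of bounded type if it is a ratio of two bounded analytic functions. This class goes back to Nevanlinna, and it contains the Hardy spaces as well as the Herglotz--Nevanlinna functions \cite{RR}.

\smallskip
Our purpose is to give a simple proof of Emmel's theorem \cite[Theorem 3.1]{Emmel} that all these functions have \emph{operator models}. Let $f$ be of bounded type, extend it to the lower half-plane by $f(\overline\zeta)=\overline{f(\zeta)}$, and let $\Omega$ be the set of all points of $\C$ to which the resulting function continues analytically. Fix $\zeta_0\in\Omega$. The theorem provides a Krein space $\cK$, a self-adjoint relation $A$ in $\cK$ with $\varrho(A)=\Omega$, and a vector $v\in\cK$ such that
\begin{gather}
f(\zeta)=\overline{f(\zeta_0)}+(\zeta-\overline{\zeta_0})\left[\left(I+(\zeta-\zeta_0)(A-\zeta)^{-1}\right)v,v\right],\qquad \zeta\in\Omega,\label{eq:real}\\
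\overline{\operatorname{span}}\left\{\left(I+(\zeta-\zeta_0)(A-\zeta)^{-1}\right)v:\zeta\in\varrho(A)\right\}=\cK.\label{eq:min}
\end{gather}

For a Herglotz--Nevanlinna function such a model comes from the classical integral representation, and $\cK$ is a Hilbert space. Indefinite models were found for generalized Nevanlinna functions by Krein and Langer \cite{KL} and for definitizable functions by Jonas \cite{Jonas}. For functions of bounded type, a representation \eqref{eq:real} without the minimality condition \eqref{eq:min} was obtained in \cite{EL}.

\smallskip
The proof of the full result in \cite{Emmel} writes $f=\mathrm{i}(h_2-h_1)/(h_2+h_1)$ with relatively prime Schur functions $h_1,h_2$ and shows that the associated de Branges spaces intersect trivially. It relies on inner--outer factorization, model spaces, pseudocontinuations and boundary values of Cauchy transforms. Two further arguments are needed, one for the real points of $\Omega$ and one for the zeros and poles of $h_1$ and $h_2$.

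\smallskip
There is also a local realization theory for general analytic functions, see Dijksma, Langer and de Snoo \cite{DLS}. The work closest to ours is that of Alpay, Colombo and Sabadini \cite{ACS}. Starting from a function which is analytic in a disc, they use a Hardy space to construct a backward-shift invariant Krein space of functions on a smaller disc. Because the domain shrinks, this does not give Emmel's theorem. Our observation is that no part of the domain is lost if the Hardy space is replaced by a Bergman space with a weight depending on $f$.

\smallskip
The construction concerns the Nevanlinna kernel and the difference-quotient operators,
\[
N_f(\zeta,w)=\frac{f(\zeta)-\overline{f(w)}}{\zeta-\overline w},\qquad (D_wg)(\zeta)=\frac{g(\zeta)-g(w)}{\zeta-w},
\]
and it has three steps. First, we choose a weight on $\Omega$ so small that $N_f$ is square integrable. On the corresponding Bergman space every $D_w$ is bounded, and $N_f$ defines a compact self-adjoint operator $G$. Second, the range of $|G|^{1/2}$ is a Krein space with reproducing kernel $N_f$. Third, the symmetry of second divided differences gives $D_wG=GD_{\overline w}^*$, which forces $D_w$ to be bounded on this range. The model is then given by $(A-w)^{-1}=D_w$ and $v=D_{\zeta_0}f$.

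\smallskip
Two comments on the scope of the result are in order. First, all points of $\Omega$ are treated alike, and no growth condition on $f$ is used. We therefore obtain \eqref{eq:real} and \eqref{eq:min}, with $\Omega\subset\varrho(A)$, for every symmetric analytic function on every symmetric open set. Second, besides its main theorem, \cite{Emmel} contains an extension of Helson's representation theorem and a study of partially fundamentally reducible relations. Those results are specific to functions of bounded type, and we do not reprove them. Since operator models are not unique in general, we also do not claim that our model is isomorphic to the one built there.

\smallskip
The article is organized in the following way. Section \ref{sec:prelim} contains the definitions and the standard passage from reproducing kernels to realizations. In Section \ref{sec:main} we prove the main theorem, using a lemma on operator ranges which is verified in Section \ref{sec:lemma}. Section \ref{sec:ex} gives two examples. The deepest tool we use without proof is the spectral theorem for compact self-adjoint operators.

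\smallskip
Finally, we record where the ingredients come from. The idea of obtaining a reproducing kernel Krein space from the integral operator of an analytic kernel is taken from Alpay \cite{Alpay}. Lemma \ref{lem:lift} is a form of the lifting theorem of Krein, Reid, Lax and Dieudonn\'e, whose indefinite version is due to Dijksma, Langer and de Snoo; see \cite[Theorem 2.2]{CG}. Constantinescu and Gheondea \cite[Section 3]{CG} apply that theorem to general invariant kernels which have a suitable positive majorant. Our second and third steps, including the proof of the lemma by L\"owner's inequality, follow \cite[Sections 2 and 4]{ACS}. The contribution of the present article is the first step, Proposition \ref{prop:bergman}, which makes this method work on the whole domain.

\section{Preliminaries}\label{sec:prelim}

\subsection{Krein spaces and operator models}
Inner products are linear in the first argument. A \emph{Krein space} is a complex vector space $\cK$ with a Hermitian form $[\cdot,\cdot]$ and an orthogonal direct decomposition $\cK=\cK_+[+]\cK_-$ in which $(\cK_\pm,\pm[\cdot,\cdot])$ are Hilbert spaces. It carries the topology of the Hilbert sum of these two spaces. As in a Hilbert space, a subspace is dense if and only if no non-zero vector is $[\cdot,\cdot]$-orthogonal to it.

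A \emph{relation} in $\cK$ is a linear subspace $A\subset\cK\times\cK$, and operators are identified with their graphs. For $w\in\C$ we put
\begin{align*}
(A-w)^{-1}&=\{(x'-wx,x):(x,x')\in A\},\\
A^+&=\{(y,y'):[y,x']=[y',x]\text{ for all }(x,x')\in A\}.
\end{align*}
These definitions immediately give
\begin{equation}\label{eq:adj}
\left((A-w)^{-1}\right)^+=(A^+-\overline w)^{-1}.
\end{equation}
The relation is \emph{self-adjoint} if $A=A^+$. Its resolvent set $\varrho(A)$ consists of those $w\in\C$ for which $(A-w)^{-1}$ is a bounded operator defined on all of $\cK$. By the Neumann series, $\varrho(A)$ is open and the resolvent is analytic on it.

We write $\cO(\Omega)$ for the analytic functions on a non-empty open set $\Omega\subset\C$, which may be unbounded and disconnected. We call $f\in\cO(\Omega)$ \emph{symmetric} if $\Omega$ is invariant under complex conjugation and $f(\overline\zeta)=\overline{f(\zeta)}$ on $\Omega$.

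\begin{definition}
Let $f\in\cO(\Omega)$ be symmetric and $\zeta_0\in\Omega$. A realization of $f$ on $\Omega$ with base point $\zeta_0$ is a triple $(\cK,A,v)$, consisting of a Krein space, a self-adjoint relation with $\Omega\subset\varrho(A)$ and a vector, for which \eqref{eq:real} holds. If \eqref{eq:min} holds as well, we speak of a minimal realization or an operator model.
\end{definition}

\subsection{Functions of bounded type}
Let $f$ be meromorphic on $\C\setminus\R$ with $f(\overline\zeta)=\overline{f(\zeta)}$. Its \emph{extended domain} $U_{ext}(f)$ is the set of points of $\C$ having a neighbourhood to which $f$ extends analytically. It consists of the non-real points which are not poles and of the open real intervals across which $f$ continues. We regard $f$ as a symmetric element of $\cO(U_{ext}(f))$. As in \cite{Emmel}, we write $f\in\mathcal N_{sym}$ if, in addition, the restriction of $f$ to $\C^+$ is of bounded type.

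\subsection{Modeling reproducing kernel spaces}
For $w\in\Omega$, the operator $D_w$ maps $\cO(\Omega)$ into itself, where $(D_wg)(w)=g'(w)$. A direct calculation gives
\begin{equation}\label{eq:res}
(D_ag)(b)=(D_bg)(a),\qquad D_a-D_b=(a-b)D_aD_b,\qquad a,b\in\Omega.
\end{equation}
For symmetric $f\in\cO(\Omega)$ we set
\[
N_w=D_{\overline w}f,\qquad N_f(\zeta,w)=N_w(\zeta).
\]
Then $N_f(\zeta,w)=\overline{N_f(w,\zeta)}$. Moreover, $N_f$ is continuous on $\Omega\times\Omega$, because near a point with $\zeta=\overline w$ it equals $\int_0^1f'(\overline w+t(\zeta-\overline w))\,\mathrm dt$.

By \eqref{eq:res}, the divided difference $(D_aD_bf)(c)$ is unchanged when $a$ is interchanged with $c$ or with $b$, and hence under all permutations of $a,b,c$. Since $f$ is symmetric, conjugating the three points conjugates its value. For the points $w,\overline u,\zeta$ this yields
\begin{equation}\label{eq:sym}
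(D_wN_u)(\zeta)=\overline{(D_{\overline w}N_\zeta)(u)},\qquad u,w,\zeta\in\Omega.
\end{equation}

We adopt the following terminology from \cite{Emmel}.

\begin{definition}\label{def:model}
Let $f\in\cO(\Omega)$ be symmetric. A Krein space $\cK\subset\cO(\Omega)$ is a modeling reproducing kernel space on $\Omega$ for $f$ if, for every $w\in\Omega$,
\begin{itemize}
\item[(a)] $N_w\in\cK$ and $[g,N_w]=g(w)$ for all $g\in\cK$,
\item[(b)] $D_w$ maps $\cK$ boundedly into itself.
\end{itemize}
\end{definition}

It is well known that such a space carries an operator model, see e.g.\ \cite[Section 2.3]{Emmel}. We include the proof.

\begin{proposition}\label{prop:canonical}
Let $\cK$ be a modeling reproducing kernel space on $\Omega$ for $f$, let $\zeta_0\in\Omega$, and put
\[
A=\{(g,h)\in\cK\times\cK: h(\zeta)-\zeta g(\zeta)\text{ is constant on }\Omega\},\qquad v=N_{\overline{\zeta_0}}.
\]
Then $(\cK,A,v)$ is a minimal realization of $f$ on $\Omega$ with base point $\zeta_0$.
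\end{proposition}

\begin{proof}
Let $w\in\Omega$. A pair $(h,g)\in\cK\times\cK$ lies in $(A-w)^{-1}$ exactly when $h(\zeta)-(\zeta-w)g(\zeta)$ is constant. The constant can only be $h(w)$, so this means $g=D_wh$. Hence $(A-w)^{-1}=D_w$ and $\Omega\subset\varrho(A)$.

By (a), only the zero function is orthogonal to all $N_u$, so these functions span a dense subspace. Identity \eqref{eq:sym} says that $[D_wN_u,N_\zeta]=[N_u,D_{\overline w}N_\zeta]$. Therefore $D_w^+=D_{\overline w}$, and \eqref{eq:adj} gives $A^+=A$.

Finally, $v=D_{\zeta_0}f$, so \eqref{eq:res} shows that
\[
\left(I+(\zeta-\zeta_0)D_\zeta\right)v=D_\zeta f=N_{\overline\zeta},\qquad\zeta\in\Omega.
\]
This proves \eqref{eq:min}. It also proves \eqref{eq:real}, since
\[
(\zeta-\overline{\zeta_0})[D_\zeta f,v]=(\zeta-\overline{\zeta_0})(D_\zeta f)(\overline{\zeta_0})=f(\zeta)-\overline{f(\zeta_0)}.\qedhere
\]
\end{proof}

\section{Minimal realizations for symmetric analytic functions}\label{sec:main}
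We can now state the main theorem. Its case $f\in\mathcal N_{sym}$, $\Omega=U_{ext}(f)$ is \cite[Theorem 3.1]{Emmel}.

\begin{theorem}\label{thm:main}
Every symmetric function $f\in\cO(\Omega)$ has a modeling reproducing kernel space $\cL(f)$ on $\Omega$, and hence a minimal realization $(\cL(f),A,v)$ with $\Omega\subset\varrho(A)$ and any prescribed base point in $\Omega$. If $f$ is meromorphic on $\C\setminus\R$ and $\Omega=U_{ext}(f)$, then $\varrho(A)=U_{ext}(f)$.
\end{theorem}

We will find $\cL(f)$ inside the following Hilbert space.

\begin{proposition}\label{prop:bergman}
Let $f\in\cO(\Omega)$ be symmetric. There is a Hilbert space $\cH\subset\cO(\Omega)$ with continuous point evaluations, say $g(w)=\langle g,k_w\rangle$, such that
\begin{itemize}
\item[(i)] $D_w$ is a bounded operator on $\cH$ for every $w\in\Omega$,
\item[(ii)] there is a compact self-adjoint operator $G$ on $\cH$ with $Gk_w=N_w$ for every $w\in\Omega$.
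\end{itemize}
\end{proposition}

\begin{proof}
Choose compact sets $E_1\subset E_2\subset\dots\subset\Omega$ such that every compact subset of $\Omega$ lies in one of them. For $\zeta\in\Omega$, let $n$ be the first index with $\zeta\in E_n$ and put
\[
m(\zeta)=1+\max_{E_n\times E_n}|N_f|.
\]
The function $m\geq1$ is Borel measurable and locally bounded, and
\[
|N_f(\zeta,w)|\le\max\{m(\zeta),m(w)\}\le m(\zeta)m(w),\qquad \zeta,w\in\Omega.
\]
Writing $\zeta=x+\mathrm iy$, we define a finite measure on $\Omega$ and its Bergman space by
\[
\mathrm d\mu(\zeta)=\frac{e^{-|\zeta|^2}}{m(\zeta)^2}\,\mathrm dx\,\mathrm dy,\qquad \cH=\cO(\Omega)\cap L^2(\mu).
\]
Since $m\in L^2(\mu)$, we have $N_f\in L^2(\mu\otimes\mu)$ and $N_w\in\cH$ for every $w\in\Omega$. The density of $\mu$ is locally bounded away from zero. By the mean value property, for every compact $E\subset\Omega$ there is thus a constant $C_E$ with
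\[
\max_E|g|\le C_E\|g\|,\qquad g\in\cH.
\]
Hence $\cH$ is closed in $L^2(\mu)$ and its point evaluations are continuous.

(i) Let $E\subset\Omega$ be a closed disc with centre $w$ and radius $r>0$. For $g\in\cH$ we have
\[
|(D_wg)(\zeta)|\le\frac{|g(\zeta)|+2C_E\|g\|}{r},\qquad\zeta\in\Omega.
\]
This is clear outside $E$, and on $E$ it follows from the maximum principle. As $\mu$ is finite, $D_w$ is bounded on $\cH$.

(ii) The kernel $N_f$ is Hermitian and square integrable, so
\[
(Gg)(\zeta)=\int_\Omega N_f(\zeta,u)g(u)\,\mathrm d\mu(u)=\langle g,N_\zeta\rangle
\]
defines a self-adjoint Hilbert--Schmidt operator on $L^2(\mu)$. It vanishes on $\cH^\perp$ because $N_\zeta\in\cH$. Being self-adjoint, it therefore has its range in $\cH$, and we restrict it to $\cH$. Finally,
\[
(Gk_w)(\zeta)=\langle k_w,N_\zeta\rangle=\overline{N_\zeta(w)}=N_w(\zeta).\qedhere
\]
\end{proof}

To pass from $\cH$ to the range of $|G|^{1/2}$ we use the next lemma, which is proved in Section \ref{sec:lemma}.

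\begin{lemma}\label{lem:lift}
Let $G$ be a compact self-adjoint operator on a Hilbert space, and let $P=|G|^{1/2}$. If $T$ and $S$ are bounded operators with $TG=GS$, then $TP=PC$ for some bounded operator $C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\cH$ and $G$ from Proposition \ref{prop:bergman}. Put $P=|G|^{1/2}$ and $J=\operatorname{sgn}G$, where $\operatorname{sgn}0=0$. Then
\[
G=PJP,\qquad J^2P=P,\qquad \ker P=\ker J=\ker G.
\]
We define
\[
\cL(f)=P\cH\subset\cO(\Omega),\qquad [Px,Py]=\langle Jx,y\rangle,\quad x,y\in\cH.
\]
The form is well defined because $J$ is self-adjoint and vanishes on $\ker P$. Let $\cH_\pm=\ker(J\mp I)$. Then $P$ maps $\cH_+\oplus\cH_-=(\ker G)^\perp$ bijectively onto $\cL(f)$, and so $\cL(f)=P\cH_+[+]P\cH_-$ is a Krein space. Its norm satisfies $\|Px\|_{\cL(f)}\le\|x\|$, with equality for $x\in(\ker G)^\perp$.

Let $w\in\Omega$. We have $N_w=Gk_w=P(JPk_w)\in\cL(f)$ and
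\[
[Px,N_w]=\langle Jx,JPk_w\rangle=\langle Px,k_w\rangle=(Px)(w),\qquad x\in\cH.
\]
This is condition (a) of Definition \ref{def:model}. Next, for $u,\zeta\in\Omega$, identity \eqref{eq:sym} reads
\[
\langle D_wGk_u,k_\zeta\rangle=\langle k_u,D_{\overline w}Gk_\zeta\rangle.
\]
The functions $k_u$ span a dense subspace of $\cH$, so $D_wG=GD_{\overline w}^*$, where the adjoint is taken in $\cH$. By Lemma \ref{lem:lift}, there is a bounded operator $C$ on $\cH$ with $D_wP=PC$. Hence $D_w$ maps $\cL(f)$ into itself, and
\[
\|D_wPx\|_{\cL(f)}\le\|Cx\|\le\|C\|\,\|Px\|_{\cL(f)},\qquad x\in(\ker G)^\perp.
\]
This is condition (b). Thus $\cL(f)$ is a modeling reproducing kernel space on $\Omega$, and Proposition \ref{prop:canonical} gives the minimal realization.

Finally, suppose that $f$ is meromorphic on $\C\setminus\R$ and $\Omega=U_{ext}(f)$. The right-hand side of \eqref{eq:real} is analytic on the open set $\varrho(A)\supset\Omega$ and equals $f$ on $\Omega$. So $f$ extends analytically to $\varrho(A)$, which means that $\varrho(A)\subset U_{ext}(f)$.
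\end{proof}

\section{The proof of Lemma \ref{lem:lift}}\label{sec:lemma}
The argument combines L\"owner's inequality for the square root, as in \cite[Section 4]{ACS}, with Douglas's factorization \cite{Douglas}. Both take only a few lines here, so we prove them along the way.

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Put $c=\|T\|\,\|S\|$, and consider the compact positive operators $X=T|G|T^*$ and $Y=c|G|$. We have $GT^*=S^*G$, and $\||G|y\|=\|Gy\|$ for every vector $y$. Hence, for every $x$,
\[
\|Xx\|\le\|T\|\,\|GT^*x\|=\|T\|\,\|S^*Gx\|\le c\|Gx\|=\|Yx\|.
\]
It follows that $X\le Y$. Otherwise the compact self-adjoint operator $X-Y$ would have an eigenvalue $t>0$, and a corresponding unit eigenvector $x$ would satisfy
\[
\|Xx\|^2=\|Yx+tx\|^2=\|Yx\|^2+2t\langle Yx,x\rangle+t^2>\|Yx\|^2.
\]

The inequality $X\le Y$ says that $\|PT^*x\|^2\le c\|Px\|^2$ for all $x$. Therefore $Px\mapsto PT^*x$ is a well-defined bounded map on the range of $P$. Extend it by continuity to the closure of this range, and by zero on the orthogonal complement. The resulting bounded operator $B$ satisfies $BP=PT^*$, and taking adjoints gives $TP=PB^*$.
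\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Generalized Nevanlinna functions}
For a finite sum $x=\sum_jc_jk_{w_j}$ we have
\[
\langle Gx,x\rangle=\sum_{j,l}c_j\overline{c_l}\,N_f(w_l,w_j).
\]
Such sums are dense in $\cH$, so the number of negative squares of $N_f$ equals $\dim\cH_-$, the number of negative eigenvalues of $G$ counted with multiplicity. For a generalized Nevanlinna function with index $\kappa$, the space $\cL(f)$ is therefore a Pontryagin space with negative index $\kappa$, in agreement with \cite{KL}. For a Herglotz--Nevanlinna function we have $G\geq0$, and $\cL(f)$ is a Hilbert space.

\subsection{A function which is not of bounded type}
The poles of $f(\zeta)=\tanh\zeta$ in $\C^+$ are $\zeta_n=\mathrm i\pi(n-\tfrac12)$, $n\geq1$. They violate the Blaschke condition, since
\[
\sum_{n\geq1}\frac{\operatorname{Im}\zeta_n}{1+|\zeta_n|^2}=\infty,
\]
and so $f$ is not of bounded type. Nevertheless, Theorem \ref{thm:main} gives an operator model for $f$ with
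\[
\C\setminus\varrho(A)=\{\mathrm i\pi(n-\tfrac12):n\in\mathbb Z\}.
\]

\end{document}
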